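\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Chen--Wang--Xie Inequalities

for the Partition Function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}\noindent{\bf Abstract.}
Confirming a conjecture of DeSalvo and Pak, Chen, Wang and Xie showed that the partition function satisfies
$\frac{p(n-1)}{p(n)}\bigl(1+\frac{\pi}{\sqrt{24}\,n^{3/2}}\bigr)>\frac{p(n)}{p(n+1)}$ for $n\geq45$.
We give a short proof that uses only Rademacher's series, the trivial bound on its coefficients, and the mean value theorem. The argument applies from $n=62$ onward, and the other seventeen cases are settled by a table that can be checked by hand. A few more lines give the two theorems of Chen, Wang and Xie on $(-1)^{r-1}\Delta^r\log p(n)$.

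\noindent{\bf Keywords:} partition function, log-concavity, finite difference, Rademacher's series

\noindent{\bf AMS Classification:} 05A20, 11P82

\section{Introduction}

The partition function $p(n)$ counts the ways of writing $n$ as a sum of positive integers, without regard to order. Put
\begin{equation}\label{notation}
t=n-\frac1{24},\qquad \mu=\pi\sqrt{\frac{2t}{3}},\qquad
g(y)=\Bigl(1-\frac1y\Bigr)e^{y}+\Bigl(1+\frac1y\Bigr)e^{-y}.
\end{equation}
In this notation, Rademacher's convergent form \cite{rad} of the Hardy--Ramanujan series reads
\begin{equation}\label{series}
p(n)=\frac{1}{4\sqrt3\,t}\sum_{k=1}^{\infty}\frac{A_k(n)}{\sqrt k}\,
g\Bigl(\frac{\mu}{k}\Bigr)\qquad(n\geq1).
\end{equation}
Here $A_1(n)=1$, $A_2(n)=(-1)^n$, and $A_k(n)$ is by definition a sum of at most $k$ roots of unity, so that $|A_k(n)|\leq k$. This is the only theorem on $p(n)$ that our proofs quote.

Nicolas \cite{nic}, and later DeSalvo and Pak \cite{dp}, deduced from \eqref{series} that $p(n)^2>p(n-1)p(n+1)$ for $n>25$. DeSalvo and Pak also conjectured a sharp inequality in the opposite direction, which was established by Chen, Wang and Xie \cite{cwx}.

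\begin{theo}[Chen, Wang and Xie]\label{main}
Every integer $n\geq45$ satisfies
\begin{equation}\label{ineq}
\frac{p(n-1)}{p(n)}\left(1+\frac{\pi}{\sqrt{24}\,n^{3/2}}\right)>\frac{p(n)}{p(n+1)}.
\end{equation}
\end{theo}

The proof in \cite{cwx} starts from a four-term inequality of DeSalvo and Pak, which rests on Lehmer's estimate \cite{leh1,leh2} for the remainder of \eqref{series}. It covers $n\geq5000$ and relies on a computer verification for smaller $n$. Banerjee, Paule, Radu and Zeng \cite{bprz} later treated \eqref{ineq} and a companion lower bound through an expansion of $\log p(n)$ with explicit errors, again starting from Lehmer's estimate.

The purpose of this paper is to prove Theorem \ref{main} without any of these estimates and without a computer. Two observations make this possible. First, $g(y)/y^2$ is increasing. This bounds the whole tail of \eqref{series} in one line, accurately enough for all $n\geq62$. Second, when $t$ is taken as the variable, the second derivative of the logarithm of the leading term leaves a margin of about $1/t^2$ in \eqref{ineq}. Only three losses occur, and they are less than $\frac1{20}$, $\frac45$ and $\frac3{20}$ of this margin.

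The general plan is not new. Splitting $\log p(n)$ into a smooth part and a small error, and comparing differences with derivatives, is the method of \cite{dp,cwx}; see also Odlyzko \cite{odl}. Error bounds in the form of a negative power of $\mu$, like Lemma \ref{error} below, were derived from Lehmer's estimate by Chen, Jia and Wang \cite{cjw} and in \cite[Theorem 4.4]{bprz}. Nemes \cite{nem} obtained a sharper error bound than ours, using \cite{bprz} and a numerical check for $n\leq431$. The trivial bound on $A_k(n)$ has also been used for explicit estimates before, for instance by Gomez, Males and Rolen \cite{gmr}.

Gupta \cite{gup} showed that for each $r$ the difference $\Delta^rp(n)$ is eventually positive, where $\Delta f(x)=f(x+1)-f(x)$. Chen, Wang and Xie proved the same for $(-1)^{r-1}\Delta^r\log p(n)$, together with an upper bound, by means of Bessel function inequalities and the Lambert $W$ function. In Sections 3 and 4 we read off both results from one asymptotic formula.

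\section{Proof of Theorem \ref{main}}

We regard $\mu$ as a function of the real variable $t\geq1$, as in \eqref{notation}, and define
\[
F(t)=\log\frac{(1-1/\mu)\,e^{\mu}}{4\sqrt3\,t},\qquad
E(n)=\log p(n)-F\Bigl(n-\frac1{24}\Bigr).
\]
We first bound the error $E(n)$. Note that $\mu>20$ whenever $t>60.9$.

\begin{lem}\label{error}
If $n\geq61$ and $t=n-\frac1{24}$, then $|E(n)|<\dfrac{1}{5t^2}$. Moreover, $E(n)=O(e^{-\mu/2})$ as $n\to\infty$.
\end{lem}

\begin{proof}
The expansion
\[
g(y)=2\cosh y-\frac{2\sinh y}{y}=\sum_{m=1}^{\infty}\frac{4m}{(2m+1)!}\,y^{2m}
\]
shows that $g(y)/y^2$ is positive and increasing for $y>0$. Hence $g(\mu/k)\leq9k^{-2}g(\mu/3)$ for $k\geq3$, and
\[
\sum_{k=3}^{\infty}\frac{|A_k(n)|}{\sqrt k}\,g\Bigl(\frac\mu k\Bigr)
\leq9\,g\Bigl(\frac\mu3\Bigr)\int_2^{\infty}\frac{dx}{x^{3/2}}
=9\sqrt2\,g\Bigl(\frac\mu3\Bigr).
\]
For $1\leq y\leq\mu/2$ we have $g(y)<(1-1/\mu)e^y$, because
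\[
\Bigl(1+\frac1y\Bigr)e^{-y}<1<\frac{e^y}{2y}\leq\Bigl(\frac1y-\frac1\mu\Bigr)e^y .
\]
Now write $p(n)=e^{F(t)}(1+\varepsilon)$. Taking in turn the terms $k=1$, $k=2$ and $k\geq3$ of \eqref{series}, we get
\begin{equation}\label{eps}
|\varepsilon|<2e^{-2\mu}+\frac{1}{\sqrt2}\,e^{-\mu/2}+9\sqrt2\,e^{-2\mu/3}.
\end{equation}
Since $E(n)=\log(1+\varepsilon)$, this gives the second assertion.

After multiplication by $\mu^4$, the three terms in \eqref{eps} are decreasing for $\mu\geq8$, and at $\mu=20$ they are less than $0.01$, $5.14$ and $3.30$. Thus $|\varepsilon|<8.45\,\mu^{-4}<10^{-4}$. As $\mu^4=4\pi^4t^2/9>43t^2$, it follows that
\[
|E(n)|\leq\frac{|\varepsilon|}{1-|\varepsilon|}<\frac{8.5}{\mu^4}<\frac1{5t^2}.\qedhere
\]
\end{proof}

Two facts about $F$ are needed. Since $d\mu/dt=\mu/(2t)$, we have
\begin{equation}\label{deriv}
F'(t)=\frac{\pi}{\sqrt{6t}}-\frac1t+\frac{1}{2t(\mu-1)}.
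\end{equation}
Also, $\Delta^rF(t)$ is the average of $F^{(r)}(t+x_1+\cdots+x_r)$ over the cube $[0,1]^r$, so that
\begin{equation}\label{mvt}
\Delta^rF(t)=F^{(r)}(\xi)\quad\text{for some }\xi\in[t,t+r].
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b=\pi/\sqrt{24}=0.6412\ldots$. Taking logarithms turns \eqref{ineq} into
\begin{equation}\label{goal}
-\Delta^2\log p(n-1)<\log\Bigl(1+\frac{b}{n^{3/2}}\Bigr).
\end{equation}
Suppose first that $n\geq62$, and put $s=n-\frac{25}{24}>60.9$. The values of $t$ belonging to $n-1$, $n$, $n+1$ are $s$, $s+1$, $s+2$. For $t\geq s$ we have $\mu>20$, and differentiating \eqref{deriv} gives
\[
-F''(t)=\frac{b}{t^{3/2}}-\frac1{t^2}\left(1-\frac{3}{4(\mu-1)}-\frac{1}{4(\mu-1)^2}\right)
<\frac{b}{t^{3/2}}-\frac{19}{20t^2}.
\]
The last expression is decreasing for $t\geq4$, so by \eqref{mvt} its value at $s$ exceeds $-\Delta^2F(s)$. By Lemma \ref{error}, $|\Delta^2E(n-1)|<4/(5s^2)$. Adding the two bounds, we obtain
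\begin{equation}\label{left}
-\Delta^2\log p(n-1)<\frac{b}{s^{3/2}}-\frac{3}{20s^2}.
\end{equation}

On the other hand, the convexity of $x^{-3/2}$ gives $n^{-3/2}\geq s^{-3/2}-\frac{25}{16}s^{-5/2}$. Since $\log(1+u)>u-u^2/2$ for $u>0$, and $n>s$, we find that
\begin{equation}\label{right}
\log\Bigl(1+\frac{b}{n^{3/2}}\Bigr)>\frac{b}{s^{3/2}}-\frac1{s^2}\left(\frac{25b}{16\sqrt s}+\frac{b^2}{2s}\right).
\end{equation}
As $b<\frac23$, $\sqrt s>\frac{15}{2}$ and $s>60$, the sum in parentheses is less than $\frac5{36}+\frac1{270}<\frac3{20}$. Therefore \eqref{left} and \eqref{right} imply \eqref{goal}.

There remain the cases $45\leq n\leq61$. Set
\[
D(n)=p(n)^2-p(n-1)p(n+1),\qquad Q(n)=\frac{n^{3/2}D(n)}{p(n-1)p(n+1)},
\]
so that \eqref{ineq} says $Q(n)<b$. In the following table $p(n)$ and $D(n)$ are exact, and $Q(n)$ is rounded to three decimals.

\begin{center}
\small
\begin{tabular}{rrrr|rrrr}
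$n$&$p(n)$&$D(n)$&$Q(n)$&$n$&$p(n)$&$D(n)$&$Q(n)$\\ \hline
43& 63261&         &     &53& 329931& 117464466&0.417\\
44& 75175& 12574651&0.651&54& 386155& 225742069&0.602\\
45& 89134&  9547306&0.363&55& 451276& 214692611&0.430\\
46&105558& 22668328&0.636&56& 526823& 389512825&0.589\\
47&124754& 17717182&0.367&57& 614154& 390789656&0.446\\
48&147273& 41398679&0.636&58& 715220& 674068120&0.583\\
49&173525& 33949927&0.387&59& 831820& 687984660&0.451\\
50&204226& 72150001&0.613&60& 966467&1168172989&0.582\\
51&239943& 64848135&0.411&61&1121505&1215596173&0.461\\
52&281589&127730988&0.605&62&1300156&          &
\end{tabular}
\end{center}
Thus $Q(n)<0.64<b$ for $45\leq n\leq61$, and the theorem follows.
\end{proof}

The table also shows that $Q(44)>b$, so the threshold $45$ cannot be lowered.

\section{An upper bound for the higher differences}

Write $(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$, and put
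\[
u_r(n)=\frac{\pi}{\sqrt6}\Bigl(\frac12\Bigr)_{r-1}\frac{1}{(n+1)^{r-\frac12}}.
\]
The next result, \cite[Theorem 3.1]{cwx}, extends \eqref{goal} to differences of every order.

\begin{theo}[Chen, Wang and Xie]\label{upper}
Fix $r\geq1$. For all sufficiently large $n$,
\[
(-1)^{r-1}\Delta^r\log p(n)<\log\bigl(1+u_r(n)\bigr).
\]
\end{theo}

We deduce it from a two-term asymptotic formula. From now on, implied constants may depend on $r$. They are effective, but the statements do not require their values and, unlike \cite{cwx}, we do not track them.

\begin{prop}\label{asym}
Fix $r\geq1$. As $n\to\infty$,
\[
(-1)^{r-1}\Delta^r\log p(n)=u_r(n)-\frac{(r-1)!}{(n+1)^r}+O\bigl(n^{-r-\frac12}\bigr).
\]
\end{prop}

\begin{proof}
The last term of \eqref{deriv} equals $\frac1{2t}\sum_{j\geq1}\mu^{-j}$. This is a power series in $t^{-1/2}$ that converges for $t\geq1$ and begins with a multiple of $t^{-3/2}$. We may therefore differentiate \eqref{deriv} termwise $r-1$ times, which yields
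\[
(-1)^{r-1}F^{(r)}(t)=\frac{\pi}{\sqrt6}\Bigl(\frac12\Bigr)_{r-1}\frac1{t^{r-\frac12}}
-\frac{(r-1)!}{t^r}+O\bigl(t^{-r-\frac12}\bigr).
\]
By \eqref{mvt} and Lemma \ref{error}, $\Delta^r\log p(n)=F^{(r)}(\xi)+O(e^{-\sqrt n})$ with $\xi=n+O(1)$. Replacing $\xi$ by $n+1$ changes the two main terms by $O(n^{-r-\frac12})$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Proposition \ref{asym} and the inequality $\log(1+u)>u-u^2/2$ give
\[
\log\bigl(1+u_r(n)\bigr)-(-1)^{r-1}\Delta^r\log p(n)
>\frac{(r-1)!}{(n+1)^r}-\frac{u_r(n)^2}{2}+O\bigl(n^{-r-\frac12}\bigr).
\]
After multiplication by $(n+1)^r$, the right side tends to $1-\pi^2/12$ if $r=1$, and to $(r-1)!$ if $r\geq2$. Both limits are positive.
\end{proof}

\section{The sign of the higher differences}

The same formula contains the logarithmic counterpart of Gupta's theorem, \cite[Theorem 4.1]{cwx}.

\begin{theo}[Chen, Wang and Xie]
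Fix $r\geq1$. For all sufficiently large $n$,
\[
(-1)^{r-1}\Delta^r\log p(n)>0.
\]
\end{theo}

\begin{proof}
By Proposition \ref{asym}, the ratio of the left side to the positive number $u_r(n)$ tends to $1$.
\end{proof}

\end{document}
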